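\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate,times}
\usepackage[round,authoryear]{natbib}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{ex}{Example}
\newtheorem{defin}{Definition}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\title{The conditions of Novikov and Kazamaki without adaptedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper extends the criteria of Novikov and Kazamaki to anticipating shifts on Wiener space whose Malliavin derivative has polynomial moments. If the derivative is quasi-nilpotent, Novikov's condition implies Girsanov's theorem exactly as it stands. In general, the eigenvalues of the derivative enter the condition in the same way as jumps enter the criterion of L\'epingle and M\'emin, and for real eigenvalues this is optimal. No exponential moment of the norm of the derivative is needed. The proof replaces stopping times by analytic continuation.
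\end{abstract}

\section{Introduction}

Fix an abstract Wiener space $(W,H,\Prob)$, with Malliavin derivative $\nabla$ and Skorokhod integral $\delta$. Let $\D := \bigcap_{p<\infty}\D^{1,p}(H)$ be the class of shifts $u:W\to H$ for which $|u|$ and the Hilbert-Schmidt norm $\|\nabla u\|_2$ have moments of all orders. For $u\in\D$, set $L:=-\delta u$ and $V:=|u|^2$. Let $\lambda_1,\lambda_2,\ldots\in\C$ be the nonzero eigenvalues of $\nabla u$, repeated according to algebraic multiplicity. Define $T_t(w):=w+tu(w)$ and
\begin{align}\label{E Z}
 Z(z):=\exp\left(zL-\frac{z^2}{2}V\right)\prod_j(1+z\lambda_j)e^{-z\lambda_j},\qquad z\in\C.
\end{align}
The product is the Carleman-Fredholm determinant $\det_2(I+z\nabla u)$, and $Z(t)$ is the Gaussian Jacobian of $T_t$. If $u$ is an adapted shift of Brownian motion, then there are no $\lambda_j$, $L$ is an It\^o integral with quadratic variation $V$, and $Z(1)$ is its stochastic exponential.

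We ask when Girsanov's theorem holds for $u$, that is, when
\begin{align}\label{E Girsanov}
 Z(t)>0 \text{ almost surely}\quad\text{and}\quad \E[F(T_t)Z(t)]=\E[F]
\end{align}
for all bounded measurable $F$. For adapted shifts, \citet{Ruf} derives the classical answers from F\"ollmer's measure. Without a filtration there are no stopping times and no supermartingale inequality, and it is not even clear that $Z(t)$ is integrable.

For $a\in[0,1/2]$ and $b\in[0,1]$, define the following quantities, which may take the value $\infty$:
\begin{align*}
 \psi_a(\lambda)&:=\int_0^1|r-a|\left|\frac{\lambda}{1+r\lambda}\right|^2\dd r,
 & D_b&:=V+\sum_j\sup_{0\le r\le b}\left|\frac{\lambda_j}{1+r\lambda_j}\right|^2,\\
 G_a&:=aL+\left(\frac12-a\right)V+\sum_j\psi_a(\lambda_j).
\end{align*}
We also use \emph{regular lower functions}, which are defined in the Appendix. They are nonnegative and include $\sqrt v$ and a function equal to $\sqrt{2v\log\log v}$ for large $v$. The following result is proved in Section~\ref{S proof}.

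\begin{thm}[Novikov-Kazamaki conditions for anticipating shifts]\label{T main}
Let $u\in\D$ and $a\in[0,1/2]$, and let $\phi$ be zero or a regular lower function. Suppose that
\begin{align}\label{E side}
 \text{for each } b<1 \text{ there is some } c>0 \text{ with } \E[\exp(cD_b)]<\infty.
\end{align}
If
\begin{align}\label{E cond}
 \E\left[\exp\big(G_a-(1-a)\phi(V)\big)\right]<\infty,
\end{align}
then \eqref{E Girsanov} holds for all $t\in[0,1]$. In particular, $\E[Z(1)]=1$.
\end{thm}

The constant in \eqref{E side} may be arbitrarily small, and \eqref{E side} often follows from \eqref{E cond}. Write $\psi:=\psi_0$. This function is infinite on $(-\infty,-1]$ and equals $\log(1+\lambda)-\lambda/(1+\lambda)$ on $(-1,\infty)$. For real eigenvalues and $a=0$, $\phi=0$, condition \eqref{E cond} therefore reads
\begin{align}\label{E LM}
 \E\left[\exp\left(\frac V2\right)\prod_j(1+\lambda_j)\exp\left(-\frac{\lambda_j}{1+\lambda_j}\right)\right]<\infty,\qquad \lambda_j>-1.
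\end{align}
This is the criterion of \citet{LM} for discontinuous martingales, with eigenvalues in the place of jumps. Recall that $\nabla u$ is called \emph{quasi-nilpotent} if it has no nonzero eigenvalue.

\begin{cor}[Novikov's condition and Kazamaki's criterion]\label{C main}
Let $u\in\D$. Each of the following implies \eqref{E Girsanov} for all $t\in[0,1]$:
\begin{enumerate}[(i)]
\item $\nabla u$ is almost surely quasi-nilpotent and $\E[\exp(V/2)]<\infty$;
\item $\nabla u$ is almost surely quasi-nilpotent and $\E[\exp(L/2)+\exp(cV)]<\infty$ for some $c>0$;
\item the spectrum of $\nabla u$ lies in a deterministic compact subset of $\C\setminus(-\infty,-1)$, and $\E[\exp(V/2+\sum_j\psi(\lambda_j))]<\infty$;
\item $\E[\exp(D_1/2)]<\infty$. If $\re\lambda_j\geq0$ for all $j$, then $D_1=V+\sum_j|\lambda_j|^2$.
\end{enumerate}
\end{cor}
\begin{proof}
In (i) and (ii) we have $D_b=V$, and we take $a=0$ and $a=1/2$, respectively. In (iii), $|1+r\lambda|$ is bounded above for $r\le1$, and bounded away from zero for $r\le b<1$, uniformly on the compact set. Hence $D_b$ is at most a constant multiple of $G_0$. In (iv), use $G_0\le D_1/2$ and $D_b\le D_1$. In each case Theorem~\ref{T main} applies with $\phi=0$.
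\end{proof}

The exponential moments above involve $\nabla u$ only through its eigenvalues. In Section~\ref{S further} we show that neither the constant $1/2$ nor the function of $\lambda_j$ in \eqref{E LM} can be lowered. There we also show that $T_1$ is almost surely bijective if $u$ is continuously differentiable along $H$.

The proof rests on the fact that the Taylor coefficients of $z\mapsto Z(z)$ of positive order are centered. The Taylor series cannot be integrated term by term, but its negative terms can be controlled. This gives $\E[Z(t)]=1$ on an interval whose length is of order $\sqrt c$, where $c$ is the constant in \eqref{E side}. At distance $\eps$ from the end of any such interval, \eqref{E cond} provides a new constant of order $\eps$. Since $\sqrt\eps\gg\eps$, the interval can be extended until it reaches~$1$.

\subsection*{Review of earlier work}

The problem of \citet{Girsanov} for adapted shifts led to the criteria of \citet{Novikov72} and \citet{Kazamaki}, and, with jumps, to that of \citet{LM}. Lower functions were introduced by \citet{Novikov79}. For the family of conditions indexed by $a$ and $\phi$, see \citet{KS}, \citet{CS}, and \citet{Ruf}. \citet{Krylov} gives an elementary proof by H\"older's inequality, and our passage to the endpoint $t=1$ adapts that argument. All these proofs use a filtration.

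The density \eqref{E Z} is due to \citet{Ramer} and \citet{Kusuoka}. Anticipating Girsanov theorems under bounds on the norm of the derivative were obtained by \citet{Kusuoka}, \citet{Buckdahn}, and \citet{Enchev}; see also \citet{Dung}. A second approach is the degree theory of \citet{Getzler} and \citet{UZ97,UZ00}. It controls the resolvent of $\nabla u$ by Carleman's inequality, and so leads to conditions of the type
\begin{align}\label{E UZ}
 \E\left[\exp\left(q\left(\tfrac12\|\nabla u\|_2^2-\delta u\right)\right)\right]<\infty\quad\text{for some } q>1.
\end{align}
The same condition appears in \citet{UZ07}. Even for adapted shifts, it does not reduce to Novikov's condition.

\citet{ZZ} showed that the determinant is trivial exactly when $\nabla u$ is quasi-nilpotent. For such shifts, \citet{Privault10} proved that the Hermite polynomials in $(L,V)$ are centered. He deduced Girsanov's identity by summing their generating series, under the absolute convergence condition
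\begin{align}\label{E Privault}
 \E\left[\exp\left(|\delta u|+\tfrac12|u|^2\right)\right]<\infty.
\end{align}
This is the closest precursor of Corollary~\ref{C main}(i). Identities related to our Lemma~\ref{L Wald} appear in \citet{Privault12} and, as formal power series, in \citet{AAK}. \citet{Ustunel} observed that the jump part of a Dol\'eans-Dade exponential is a Carleman-Fredholm determinant, and used this to construct anticipating shifts from semimartingales. We are not aware of an earlier criterion for anticipating shifts that reduces to Novikov's condition in the quasi-nilpotent case.

\section{A proof without stopping times}\label{S proof}

We use standard facts on $\nabla$ and $\delta$ from \citet{Nualart}, and on determinants from Chapter~9 of \citet{Simon}. In particular, $\sum_j|\lambda_j|^2\le\|\nabla u\|_2^2$, so $Z$ is an entire function. It is real on $\R$, and its zeros are the points $-1/\lambda_j$. By Hurwitz's theorem, the sums over eigenvalues that we use are lower semicontinuous functions of $\nabla u$, and hence measurable.

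\subsection{The exponential as an entire function}

If $Z$ has no zero in $[0,1]$, then it is positive there. In that case we write, for $r\in[0,1]$,
\[
 \ell(r):=\log Z(r),\qquad \rho(r):=\sum_j\left|\frac{\lambda_j}{1+r\lambda_j}\right|^2 .
\]

\begin{lemma}[Pathwise bounds]\label{L path}
Suppose that $Z$ has no zero in $[0,1]$. For $0\le y\le b\le1$ and $w\in\C$,
\begin{align}\label{E path1}
 |Z(y+w)|\le Z(y)\exp\left(\ell'(y)\re w+\tfrac12D_b|w|^2\right).
\end{align}
Moreover, if $s',\alpha\in[0,1]$, $\eps\in(0,1)$, and $s=(1-\eps)s'+\eps\alpha$, then
\begin{align}\label{E path2}
 \ell(s)\le(1-\eps)\ell(s')+\eps\left[\alpha L+\frac{s'(s'-2\alpha)}2V+\int_0^{s\vee s'}|r-\alpha|\rho(r)\,\dd r\right]-\frac{\eps^2(s'-\alpha)^2}2V.
\end{align}
\end{lemma}
\begin{proof}
With $\mu_j:=\lambda_j/(1+y\lambda_j)$, we have
\[
 Z(y+w)=Z(y)\exp\left(w\ell'(y)-\frac{w^2}2V\right)\prod_j(1+w\mu_j)e^{-w\mu_j}.
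\]
Now \eqref{E path1} follows from $|1+\zeta|^2\le\exp(2\re\zeta+|\zeta|^2)$. The same formula gives $|\ell''+V|\le\rho$. By Taylor's formula,
\[
 \ell(s)-(1-\eps)\ell(s')=\eps\alpha L+\frac{(1-\eps)s'^2-s^2}2V+\int_0^1k(r)(\ell''(r)+V)\,\dd r,
\]
where $k(r):=(s-r)^+-(1-\eps)(s'-r)^+$. This kernel vanishes for $r\ge s\vee s'$. Since $s-r=(1-\eps)(s'-r)+\eps(\alpha-r)$, it satisfies $|k(r)|\le\eps|r-\alpha|$. Finally, $(1-\eps)s'^2-s^2=\eps s'(s'-2\alpha)-\eps^2(s'-\alpha)^2$.
\end{proof}

The next lemma is the only place where the differentiability of $u$ is used. For $h\in H$, let $\dd\Prob_h:=\exp(-\delta h-|h|^2/2)\,\dd\Prob$.

\begin{lemma}[Wald identities]\label{L Wald}
Let $u\in\D$ and $h\in H$. The Taylor coefficients at zero of $z\mapsto Z(z)e^{-z\langle u,h\rangle}$ are $\Prob_h$-integrable, and those of order $n\ge1$ have $\Prob_h$-mean zero.
\end{lemma}
\begin{proof}
The $n$th coefficient is a polynomial in $L$, $\langle u,h\rangle$, $V$, and $\tr((\nabla u)^k)$ for $2\le k\le n$. By Meyer's inequalities, it defines a continuous map from $\D^{1,p}(H)$ to $L^2(\Prob)$ for large $p$. By density, we may thus assume that $u$ is a smooth, compactly supported vector field on $\R^d$, evaluated at $d$ independent standard Gaussian coordinates. By independence, we may also assume that $h\in\R^d$.

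Let $\gamma$ be the standard Gaussian density. Then $Z(t)=\det(I+t\nabla u(x))\gamma(x+tu(x))/\gamma(x)$. For small real $t$, the map $x\mapsto x+tu(x)$ is a diffeomorphism, so a change of variables gives $\E^{\Prob_h}[Z(t)e^{-t\langle u,h\rangle}]=1$. The integrand does not depend on $t$ outside a compact set. We may therefore differentiate at $t=0$.
\end{proof}

\subsection{From Taylor coefficients to expectations}

The following result holds on any probability space. It is essential that the admissible $t$ depends only on $D$, and not on the tails of $c_1$. The first step of the proof follows the derivation of moment inequalities from Hermite polynomials in \citet{Novikov71}. The second is in the spirit of Pringsheim's theorem on power series with nonnegative coefficients.

\begin{thm}[Summation of centered coefficients]\label{T local}
Let $t>0$, let $D\ge0$ be a random variable, and let $\Phi(z)=\sum_{n\geq0}c_nz^n$ be a random entire function with $\Phi(0)=1$ that is positive on $[0,4t]$. With $X_y:=\Phi'(y)/\Phi(y)$, suppose that
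\begin{align}\label{E type}
 |\Phi(y+w)|\le\Phi(y)\exp\left(X_y\re w+\tfrac12D|w|^2\right)\quad\text{for all } y\in[0,4t],\ w\in\C.
\end{align}
If $c_n$ is integrable with mean zero for all $n\ge1$, and if $\E[\exp(266\,t^2D)]<\infty$, then $\E[\Phi(t)]=1$.
\end{thm}
\begin{proof}
Write $X:=X_0=c_1$ and $S_y(w):=\Phi(y+w)e^{-wX_y}/\Phi(y)$. Then $S_y(0)=1$, $S_y'(0)=0$, and $|S_y(w)|\le\exp(D|w|^2/2)$. Letting $w\to0$ along the two axes gives $|(\log\Phi)''(y)|\le D$, and hence $X_y\ge X-Dy$. We also have
\begin{align}\label{E Schwarz}
 |S_y(w)-1|\le3D|w|^2\exp(D|w|^2/2).
\end{align}
This is clear if $D|w|^2\ge1$. Otherwise it follows from the maximum principle for $(S_y(w)-1)/w^2$, since $1+\sqrt e<3$. (If $D=0$, then $S_y\equiv1$.)

\emph{Step 1: growth of the coefficients.} Write $S_0(w)=\sum_kr_kw^k$. Cauchy's estimate gives $|r_k|\le2D^{k/2}$, and
\[
 n!\,c_n=X^n+\sum_{k=2}^n\frac{n!}{(n-k)!}r_kX^{n-k}.
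\]
By induction, $X$ has moments of all orders. For even $n$, taking expectations and using H\"older's inequality gives $\|X\|_n^n\le2\sum_{k=2}^n(n\|\sqrt D\|_n)^k\|X\|_n^{n-k}$. This forces
\begin{align}\label{E moments}
 \|X\|_n\le2n\|\sqrt D\|_n.
\end{align}
As $\|\sqrt D\|_n=O(\sqrt n)$, we obtain $\|X\|_n=O(n^{3/2})$. Cauchy's estimate for $\Phi$ on the circle of radius $(|X|/n+\sqrt{D/n})^{-1}$ gives $|c_n|\le e^{3n/2}(|X|/n+\sqrt{D/n})^n$. Hence, for some constant $C$,
\begin{align}\label{E growth}
 \E[|c_n|]\le(C\sqrt n)^n\quad\text{for all } n\geq1.
\end{align}

\emph{Step 2: the negative terms.} We claim that
\begin{align}\label{E negative}
 \sum_nc_n^-t^n\le2\exp(266\,t^2D)\quad\text{on }\{X\ge0\}.
\end{align}
If $0\le X<132\,tD$, then Cauchy's estimate on the circle of radius $2t$ gives $\sum_n|c_n|t^n\le2\exp(2tX+2t^2D)$, which suffices.

Now let $X\ge132\,tD$. We show that $c_n>0$ whenever $1\le n\le3tX$. For $y\in[0,4t]$ we have $X_y\ge\max\{3X/4,\,128\,tD\}$. So there is some $y\in(0,4t]$ with $yX_y=n$, and then $Dy^2=nDy/X_y\le n/32$. Cauchy's formula on the circle of radius $y$ reads
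\[
 \frac{c_ny^n}{\Phi(y)}=\frac1{2\pi}\int_{-\pi}^\pi\exp\big(n(e^{i\vartheta}-1-i\vartheta)\big)\,S_y\big(y(e^{i\vartheta}-1)\big)\,\dd\vartheta.
\]
With $S_y$ replaced by $1$, the right-hand side equals $e^{-n}n^n/n!\ge1/(e\sqrt n)$. Put $q:=1-\cos\vartheta\ge2\vartheta^2/\pi^2$. By \eqref{E Schwarz} and $nqe^{-nq/4}\le4/e$, this replacement causes an error of at most
\[
 \frac1{2\pi}\int_{-\pi}^\pi\frac{3nq}{16}e^{-31nq/32}\,\dd\vartheta
 \le\frac3{8\pi e}\int_\R e^{-n\vartheta^2/\pi^2}\,\dd\vartheta=\frac{3\sqrt\pi}{8e\sqrt n}<\frac1{e\sqrt n}.
\]
Thus $c_n>0$. For the remaining $n$, Cauchy's estimate on the circle of radius $et$ gives
\[
 \sum_{n>3tX}|c_n|t^n\le\exp\left(etX+\tfrac12e^2t^2D\right)\sum_{n>3tX}e^{-n}\le2\exp(4t^2D).
\]
This proves \eqref{E negative}.

\emph{Step 3: a Borel-type summation.} For integers $N\ge2$, define
\[
 A_N:=\sum_{n\geq0}a_{n,N}c_nt^n,\qquad a_{n,N}:=\frac{N^n(N-1)!}{(N+n-1)!}=\prod_{k=0}^{n-1}\frac N{N+k}.
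\]
The weights $a_{n,N}$ increase to $1$ as $N\uparrow\infty$, so $A_N\to\Phi(t)$. Since $a_{n,N}\le N^n/n!$, the bound \eqref{E growth} allows termwise integration, and $\E[A_N]=1$.

On $\{X\ge0\}$, we apply monotone convergence to the positive terms and, by \eqref{E negative}, dominated convergence to the negative terms. Hence $\E[A_N;X\ge0]\to\E[\Phi(t);X\ge0]$.

On $\{X<0\}$, we use the Laplace inversion formula $\frac1{2\pi}\int_\R e^{N(1+iy)}(1+iy)^{-m}\dd y=N^{m-1}/(m-1)!$, valid for $m\ge2$. It gives
\[
 A_N=\frac{N!}{2\pi N^N}\int_\R\Phi\left(\frac t{1+iy}\right)\frac{e^{N(1+iy)}}{(1+iy)^N}\,\dd y.
\]
The argument of $\Phi$ has positive real part and modulus at most $t$. Therefore \eqref{E type} bounds $|\Phi|$ there by $\exp(t^2D/2)$. Since $N!\,e^N/N^N\le e\sqrt N$ and $(1+y^2)^{N/2}\ge1+Ny^2/2$, we get $|A_N|\le2\exp(t^2D/2)$. Dominated convergence yields $\E[A_N;X<0]\to\E[\Phi(t);X<0]$. Adding the two limits completes the proof.
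\end{proof}

\subsection{Exponential moments after a change of measure}

For the rest of this section we assume the hypotheses of Theorem~\ref{T main}. If $\phi=0$, we replace it by $\sqrt v$, which only weakens \eqref{E cond}. Set
\[
 \Gamma:=G_a-(1-a)\phi(V),
\]
so that $e^\Gamma$ is integrable. Since $\psi_a=\infty$ on $(-\infty,-1]$, the function $Z$ almost surely has no zero in $[0,1]$, and Lemma~\ref{L path} applies.

\begin{lemma}[A gain of order $\eps$]\label{L gain}
Fix $0<b_0<1/2<b<1$. There are constants $\kappa>0$ and $C<\infty$ with the following property. If $[s-2\eps,s+2\eps]\subset[b_0,b]$ for some $\eps>0$, and if $\E[Z(t)]=1$ for all $t$ in this interval, then
\[
 \E[Z(s)\exp(\kappa\eps D_b)]\le C.
\]
\end{lemma}
\begin{proof}
Let $c$ be as in \eqref{E side}, and let $d_j>0$ be the distance from $-1/\lambda_j$ to $[0,b]$. Since $|\lambda_j/(1+r\lambda_j)|=|r+1/\lambda_j|^{-1}$, we have $D_b=V+\sum_jd_j^{-2}$. Put $M:=V+\sum_j(1+d_j)^{-2}$.

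First, $\int_0^b|r+1/\lambda_j|^{-2}\dd r\le\min\{\pi/d_j,1/d_j^2\}$. We use the first bound if $d_j\le c/(2\pi)$ and the second otherwise. This gives a constant $C_1$ with
\begin{align}\label{E gain1}
 \frac V2+\int_0^b\rho(r)\,\dd r\le\frac c2D_b+C_1M.
\end{align}

Second, $|r+1/\lambda_j|\le1+d_j$ for $r\in[b,1]$. Moreover, for $s'\in[b_0,b]$,
\[
 \frac12-a-\frac{s'(s'-2a)}2=\frac{(1-s')(1+s'-2a)}2\ge\frac{(1-b)b_0}2.
\]
Also $G_a=aL+(1/2-a)V+\int_0^1|r-a|\rho(r)\dd r$, and $\phi$ is continuous with $\phi(v)=o(v)$ at infinity. So there are constants $m>0$ and $C_2$ such that, for all $s'\in[b_0,b]$,
\begin{align}\label{E gain2}
 aL+\frac{s'(s'-2a)}2V+\int_0^b|r-a|\rho(r)\,\dd r\le\Gamma+C_2-mM.
\end{align}

Choose $\theta\in(0,1)$ with $\theta C_1\le(1-\theta)m$, and set
\[
 \alpha:=(1-\theta)a,\qquad\kappa:=\theta c/2,\qquad\Gamma':=(1-\theta)(\Gamma+C_2)+\theta cD_b.
\]
Then $e^{\Gamma'}$ is integrable by H\"older's inequality. Given $s$ and $\eps$ as in the statement, we have $\eps<1/4$, and $s':=(s-\eps\alpha)/(1-\eps)$ lies within $2\eps$ of $s$. Note that $|r-\alpha|\le(1-\theta)|r-a|+\theta$. Hence the bracket in \eqref{E path2} is at most $\theta$ times the left-hand side of \eqref{E gain1} plus $1-\theta$ times that of \eqref{E gain2}. It is thus at most $\Gamma'-\kappa D_b$, and
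\[
 Z(s)\exp(\kappa\eps D_b)\le Z(s')^{1-\eps}e^{\eps\Gamma'}.
\]
By H\"older's inequality, the claim holds with $C:=\max\{1,\E[e^{\Gamma'}]\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{T main}}

\emph{Step 1: small $t$.} Take $c$ from \eqref{E side} with $b=1/2$, and choose $t_0\in(0,1/8]$ with $266\,t_0^2\le c/2$. Let $h\in W^*\subset H$. By the Cauchy-Schwarz inequality, $\exp(cD_{1/2}/2)$ is $\Prob_h$-integrable. By \eqref{E path1} and Lemma~\ref{L Wald}, Theorem~\ref{T local} applies under $\Prob_h$ to $\Phi(z)=Z(z)e^{-z\langle u,h\rangle}$. Since $h(T_t)=\delta h+t\langle u,h\rangle$, it gives
\[
 \E[Z(t)\exp(-h(T_t))]=\exp(|h|^2/2)\quad\text{for all } t\in[0,t_0].
\]
This identifies the law of $T_t$ under $Z(t)\dd\Prob$ as $\Prob$. Hence \eqref{E Girsanov} holds for $t\le t_0$.

\emph{Step 2: analyticity.} Define
\[
 s_0:=\sup\{s\in[0,1]:\E[Z(t)]=1\text{ for all }t\le s\}\ge t_0,
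\]
and, for $h\in W^*$, set $Z_h(z):=Z(z)\exp(i\delta h+iz\langle u,h\rangle)$. For real $\vartheta$ and $0\le y\le b$, \eqref{E path1} gives
\[
 |Z_h(y+i\vartheta)|\le Z(y)\exp\left(\vartheta^2D_b+|h|^2/2\right).
\]
By Lemma~\ref{L gain}, $\E[|Z_h(z)|]$ is therefore bounded in a complex neighborhood of each point of $(0,s_0)$. Cauchy's formula and Fubini's theorem show that $z\mapsto\E[Z_h(z)]$ is holomorphic near $(0,s_0)$ and may be differentiated under the expectation. By Step~1 it equals $\exp(-|h|^2/2)$ on $(0,t_0)$, and hence on $(0,s_0)$. Thus \eqref{E Girsanov} holds for all $t<s_0$. Taking $h=0$, we also obtain
\begin{align}\label{E derivatives}
 \E[|Z^{(n)}(s)|]<\infty\quad\text{and}\quad\E[Z^{(n)}(s)]=0\qquad\text{for } n\ge1,\ s\in(0,s_0).
\end{align}

\emph{Step 3: $s_0=1$.} Suppose that $s_0<1$. Fix $b_0$ and $b$ as in Lemma~\ref{L gain} with $b_0<s_0<b$, and let $\kappa$ be the corresponding constant. Choose $\eps>0$ so small that
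\[
 b_0\le s_0-5\eps,\qquad s_0+13\eps\le b,\qquad266\,(4\eps)^2\le\kappa\eps.
\]
Put $s:=s_0-3\eps$, $\dd\Q:=Z(s)\dd\Prob$, and $\Phi(z):=Z(s+z)/Z(s)$. By \eqref{E derivatives}, the Taylor coefficients of $\Phi$ of positive order are centered under $\Q$. By \eqref{E path1}, $\Phi$ satisfies \eqref{E type} with $D=D_b$ for all $t\le4\eps$. By Lemma~\ref{L gain}, $\exp(\kappa\eps D_b)$ is $\Q$-integrable. Theorem~\ref{T local} now yields $\E[Z(s+t)]=1$ for all $t\le4\eps$. As $s+4\eps>s_0$, this contradicts the definition of $s_0$.

\emph{Step 4: the endpoint.} By Fatou's lemma, $\E[Z(1)]\le1$. For $\eta\in(0,1/2)$, apply \eqref{E path2} with $s'=1$, $\alpha=a$, and $\eps=\eta/(1-a)$. Then $s=1-\eta$ and the bracket equals $G_a$, so
\begin{align*}
 Z(1-\eta)&\le Z(1)^{1-\eps}e^{\eps\Gamma}\exp\left(\eta\phi(V)-\tfrac12\eta^2V\right)\\
 &\le\left(Z(1)+e^\Gamma\right)\exp\left(\eta\phi(V)-\tfrac12\eta^2V\right).
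\end{align*}
Let $\pi_k$ be the probability measures of Lemma~\ref{L lower} in the Appendix. The random variables $\int Z(1-\eta)\pi_k(\dd\eta)$ have mean one, converge to $Z(1)$, and are dominated by a fixed multiple of $Z(1)+e^\Gamma$. Hence $\E[Z(1)]=1$. By Scheff\'e's lemma, $Z(t)\to Z(1)$ in $L^1$ as $t\uparrow1$. Thus \eqref{E Girsanov} extends to $t=1$, first for bounded continuous $F$ and then for all bounded measurable $F$. \qed

\section{A further analysis of the conditions}\label{S further}

In this section we first discuss the invertibility of $T_1$. We then show that \eqref{E LM} cannot be improved, and end with two remarks on the scope of the argument.

\subsection{Invertibility of the shift}

The shift $u$ is called $H$-$C^1$ if, for almost all $w$, the map $h\mapsto u(w+h)$ is differentiable on $H$ and its derivative is continuous in the Hilbert-Schmidt norm. For such shifts, the change of variables formula \citep[Theorem~4.4.1]{UZ00} states that
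\begin{align}\label{E area}
 \E\big[F(T_1)\,g\,|Z(1)|\big]=\int_WF(w)\sum_{x:\,T_1(x)=w}g(x)\,\Prob(\dd w)
\end{align}
for all nonnegative, bounded, continuous $F$ and $g$.

\begin{cor}[Unique solvability]\label{C invert}
Let $u$ be $H$-$C^1$ and satisfy the hypotheses of Theorem~\ref{T main} or of Corollary~\ref{C main}. Then, for almost all $w$, the equation $x+u(x)=w$ has exactly one solution. Its law is $Z(1)\dd\Prob$.
\end{cor}
\begin{proof}
Comparing \eqref{E Girsanov} with \eqref{E area} for $g=1$ shows that the number of solutions is almost surely one. The law of the solution is given by \eqref{E area} with $F=1$.
\end{proof}

\subsection{Optimality of the exponent}

The next result shows that $\psi$ cannot be lowered near any single point of $(-1,\infty)$.

\begin{prop}[Optimality]\label{P optimal}
Let $H$ be infinite-dimensional. Let $\beta\in[0,1/2]$, and let $f$ be continuous on $(-1,\infty)$ with $0\le f\le\psi$. Suppose that $(\beta,f)\ne(1/2,\psi)$. Then there is some $u\in\D$ that satisfies \eqref{E side}, has its eigenvalues in a deterministic compact subset of $(-1,\infty)$, and satisfies
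\[
 \E\Big[\exp\Big(\beta V+\sum_jf(\lambda_j)\Big)\Big]<\infty\quad\text{and}\quad\E[Z(1)]<1.
\]
If $\beta<1/2$, then $\nabla u$ can be chosen quasi-nilpotent.
\end{prop}
\begin{proof}
Let $(e_k)$ be an orthonormal basis of $H$, and put $x_k:=\delta e_k$. Let $v:\R\to\R$ be smooth, with $v$ and $v'$ bounded and $\inf v'>-1$. For $t\in[0,1]$, the function
\[
 p(t,x):=(1+tv'(x))\exp\left(-txv(x)-t^2v(x)^2/2\right)
\]
is a probability density with respect to the standard Gaussian law. Let $\Q$ be the law of an independent sequence $(x_k)$ whose terms have density $p(1,\cdot)$. Let $\xi$ be a Lipschitz function with $\E[\xi(x_1)]<0<\E^\Q[\xi(x_1)]$. We specify $v$ and $\xi$ below. Define
\begin{align*}
 S_k&:=\sum_{j\le k}\xi(x_j),& Y_k&:=\max_{0\le j\le k}(-S_j),\\
 \chi_k&:=\min\{1,(k+1)(1-kY_{k-1})^+\},&\sigma&:=\inf\{k\ge1:Y_k>1/(k+2)\},
\end{align*}
and $u:=\sum_k\chi_kv(x_k)e_k$. Then $\chi_k=1$ for $k\le\sigma$, and $\chi_k$ vanishes together with its gradient for $k\ge\sigma+2$.

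Since $\Prob(\sigma>n)\le\Prob(S_n\ge-1)$, the time $\sigma$ has exponential tails under $\Prob$. The $k$th term of $u$ has $\D^{1,p}$-norm at most $Ck^3\,\Prob(\sigma\ge k-1)^{1/p}$, so $u\in\D$. The matrix $\nabla u$ is triangular and almost surely finite, with diagonal entries $\chi_kv'(x_k)$. Thus $D_1\le C(\sigma+1)$, and \eqref{E side} holds. Moreover, $Z(1)=\prod_{k\le\sigma+1}p(\chi_k,x_k)$, and the last factor has conditional mean one. Therefore
\begin{align}\label{E defect}
 \E[Z(1)]=\E\Big[\prod_{k\le\sigma}p(1,x_k)\Big]=\Q(\sigma<\infty)<1,
\end{align}
because under $\Q$ the walk $S$ stays nonnegative forever with positive probability.

If $\beta<1/2$, take $v\equiv1$ and $\xi(x)=-x-\theta$ with $\sqrt{2\beta}<\theta<1$. Then $\nabla u$ is quasi-nilpotent, $V\le\sigma+1$, and $\Prob(\sigma>n)\le\exp(\theta-\theta^2n/2)$ for large $n$. Hence $\exp(\beta V)$ is integrable.

If $\beta=1/2$, choose a smooth, compactly supported $\zeta\not\equiv0$ on $(-1,\infty)$ with $0\le\zeta\le\psi-f$. Choose $v$ compactly supported with $\zeta(v')\not\equiv0$. Set
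\[
 g:=v^2/2+(\psi-\zeta)(v')\ge0,\qquad\xi:=\log p(1,\cdot)-g=\partial_t\log p(1,\cdot)+\zeta(v').
\]
Then $\xi$ is smooth with compact support. Its $\Prob$-mean is negative by Jensen's inequality. Its $\Q$-mean is positive, since $\partial_tp(1,\cdot)$ has Gaussian integral zero. As $S_\sigma\ge-1-\sup|\xi|$, there are constants $C$ and $C'$ with
\[
 \frac V2+\sum_jf(\lambda_j)\le C+\sum_{k\le\sigma}g(x_k)\le C'+\sum_{k\le\sigma}\log p(1,x_k).
\]
The exponential of the right-hand side is integrable by \eqref{E defect}.
\end{proof}

\begin{remark}[Beyond Wiener space]
For $h=0$, the proof uses nothing about $(L,V,(\lambda_j))$ except that $V\geq0$, that the $\lambda_j$ are square summable and symmetric under conjugation, and that the Taylor coefficients of $Z$ of positive order are centered. On any probability space, these properties together with \eqref{E side} and \eqref{E cond} imply $\E[Z(1)]=1$. They hold, with no $\lambda_j$, for the terminal value and the quadratic variation of a continuous local martingale that starts at zero and satisfies Novikov's condition. So the argument also contains Novikov's theorem itself, with no differentiability assumption.
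\end{remark}

\begin{remark}[What is not claimed]
For adapted shifts, the result of \citet{Ruf} is stronger than Theorem~\ref{T main}: using stopping times, it covers all $a\ne1$ and all lower functions, and does not need \eqref{E side}. We do not know whether \eqref{E side} can be dropped in the anticipating case. We also make no claim that $\psi_a$ is optimal for $a>0$ or at non-real eigenvalues.
\end{remark}

\section{Examples}

We begin with a simple illustration of the role of the eigenvalues.

\begin{ex}[Novikov's condition alone is not enough]
Let $W=\R$ and $u(x)=\tanh x-x$. Then $\exp(u(x)^2/2-x^2/2)$ decays like $e^{-|x|}$, so $\E[\exp(V/2)]<\infty$. The eigenvalue $u'$ lies in $(-1,0]$. However, $T_1=\tanh$ maps $\R$ onto $(-1,1)$, so $\E[Z(1)]=\Prob((-1,1))<1$. Here $\psi(u'(x))$ grows like $\cosh^2x$, and \eqref{E LM} fails. \qed
\end{ex}

The next two examples are not covered by \eqref{E Privault} and \eqref{E UZ}, respectively.

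\begin{ex}[A quasi-nilpotent shift with no causal order]
This example is modeled on the three-party process of \citet{BW}. Let $f\not\equiv0$ be smooth on $\R^2$, with bounded gradient and with support in the open positive quadrant. On $W=\R^3$, set
\[
 u(x):=\big(f(x_2,-x_3),\,f(x_3,-x_1),\,f(x_1,-x_2)\big).
\]
The three components have disjoint supports. Hence $\nabla u$ has zero diagonal and at most one nonzero row, and so it is nilpotent. No nontrivial linear combination of the components is constant. Thus $u$ is not adapted to any ordered orthonormal basis.

Suppose that $|f(y)|\le\theta|y|$ for some $\theta\in(1/\sqrt2,1)$, with equality for all large $y$ in some open cone. Then $|u(x)|\le\theta|x|$, and Corollary~\ref{C main}(i) applies. On $\{u_1\ne0\}$ we have $\delta u=x_1u_1$. Integrating over $x_1$ shows that the expectation in \eqref{E Privault} is at least $\E[\exp(u_1^2);u_1\ne0]=\infty$. \qed
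\end{ex}

\begin{ex}[An order that depends on the noise]
Write $u=\sum_iu_ie_i\in\D$ and $x_i=\delta e_i$. Suppose that for almost all $w$ there is a total order $\preceq$ on $\N$, depending on $w$ in an arbitrary way, such that $\partial_ju_i(w)=0$ unless $j\preceq i$. Each finite corner of $\nabla u$ is then triangular after a permutation. Since $\det_2$ is continuous in the Hilbert-Schmidt norm, the $\lambda_j$ are the nonzero diagonal entries $\partial_iu_i$. The off-diagonal entries only need polynomial moments.

For instance, let $k\not\equiv0$ be a $C^1$ function that vanishes on $(-\infty,0]$ and satisfies $|k|,|k'|\le1$. Let $a_{ij}\ge0$ with $a_{ii}=0$ and $a_{12}>0$, and suppose that $r_i:=\sum_ja_{ij}$ satisfies $\sup_ir_i<1$ and $\sum_ir_i^2<\infty$. Set
\[
 u_i:=\sum_ja_{ij}\,k(x_j-x_i)\sin(e^{x_j}).
\]
Each coordinate is pushed only by those above it, and almost surely there is no highest coordinate from which to start a recursion. The $i$th row of $\nabla u$ has norm at most $\sum_ja_{ij}(2+e^{x_j})$. Hence $u\in\D$ by Minkowski's inequality, and $u$ is $H$-$C^1$ by dominated convergence. Since $|u_i|\le r_i$ and $|\partial_iu_i|\le r_i$, the random variable $D_1$ is bounded. Thus Corollaries~\ref{C main}(iv) and \ref{C invert} apply.

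On the other hand, $\partial_2u_1$ has no exponential moment, whereas $\delta u$ has one by \eqref{E moments}. By H\"older's inequality, \eqref{E UZ} fails. \qed
\end{ex}

\appendix
\section{Regular lower functions}

\begin{defin}[Regular lower function]
We call $\phi:[0,\infty)\to[0,\infty)$ a regular lower function if $\phi(0)=0$ and $\phi(v)=\sqrt v\,g(\log v)$ for $v>0$, where $g:\R\to[1,\infty)$ is nondecreasing, Lipschitz, and satisfies
\[
 \int_0^\infty g(s)e^{-g(s)^2/2}\,\dd s=\infty.
\]
\end{defin}

The last condition is Kolmogorov's test for $\phi$ to be a lower function of Brownian motion; see Section~1.8 in \citet{IM}. The following lemma uses the method of mixtures of \citet{RS}.

\begin{lemma}[Bounded mixtures]\label{L lower}
Let $\phi$ be a regular lower function. There are probability measures $\pi_k$ on $(0,1/2)$, with supports shrinking to zero, such that
\[
 \sup_k\,\sup_{v\ge0}\int\exp\left(\eta\phi(v)-\tfrac12\eta^2v\right)\pi_k(\dd\eta)<\infty.
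\]
\end{lemma}
\begin{proof}
Let $K$ be the Lipschitz constant of $g$. Below, $C$ denotes constants that depend only on $K$. For large $k$, choose $k'$ such that $g(s)e^{-g(s)^2/2}\dd s$ has mass one on $[k,k']$. Let $\pi_k$ be the image of this measure under $s\mapsto g(s)e^{-s/2}$, a function that tends to zero at infinity.

The case $v=0$ is trivial. Let $v=e^r$ and write $x:=e^{(r-s)/2}$. The exponent in the statement becomes $g(s)g(r)x-g(s)^2x^2/2$. The integral therefore equals $\int_k^{k'}J(s)\dd s$, where
\[
 J(s):=g(s)\exp\left(-\tfrac12g(s)^2(x-1)^2+g(s)x\big(g(r)-g(s)\big)\right).
\]
For $s\ge r$, the last term in the exponent is nonpositive. For $s<r$, we have $g(r)-g(s)\le2K\log x\le2K(x-1)/\sqrt x$, so that term is at most $g(s)^2(x-1)^2/4+4K^2x$. Since $g\ge1$, in both cases
\[
 J(s)\le Cg(s)\exp\left(-g(s)^2(x-1)^2/8\right).
\]

If $|s-r|\le1$, then $|x-1|\ge|s-r|/3$, and $g(s)/g(r)$ lies between $1/(1+K)$ and $1+K$. This range contributes at most $C$. If $s\le r-1$, then $x-1\ge(r-s)/2$, so $J(s)\le C\exp(-(r-s)^2/64)$, which is integrable.

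Finally, let $s\ge r+1$. Where $g(s)^2x\le1$, the exponent in the statement is at most one, so these $s$ contribute at most $e$. Elsewhere, $1-x\ge1/3$ gives $J(s)\le Cg(s)^{-2}\le Ce^{(r-s)/2}$, which is again integrable.
\end{proof}

\end{document}
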